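\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Real}{\mathbb R}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Trop}{\mathbb T}
\newcommand{\mT}{M_2(\Trop)}
\newcommand{\gX}{\mathcal X}
\newcommand{\gY}{\mathcal Y}
\newcommand{\vMat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[The Izhakian--Margolis Identity]
{A Short Proof of the Izhakian--Margolis Identity
for Two-by-Two Tropical Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Tropical Matrices, Semigroup Identity, Cayley--Hamilton Theorem,
Bicyclic Monoid}

\begin{abstract}
We give a short proof, by hand, of the theorem of Izhakian and Margolis that
any two $2\times 2$ tropical matrices satisfy
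$$A^2B^4A^2 \ A^2B^2 \ A^2B^4A^2 = A^2B^4A^2 \ B^2A^2 \ A^2B^4A^2 \ .$$
Over a commutative ring, the Cayley--Hamilton theorem gives the difference of
the two sides in closed form. Tropically, this difference is too small to
affect either side.
\end{abstract}

\maketitle

\section*{Introduction}

The $2\times 2$ integer matrices satisfy no non-trivial semigroup identity,
since two of them generate a free semigroup. Matters are different over the
tropical semiring $\Trop=\Real\cup\{-\infty\}$, whose sum and product are
$$a\oplus b=\max\{a,b\},\qquad a\odot b=a+b \ .$$
Izhakian and Margolis \cite{IM} found an identity for the monoid $\mT$ by
substituting squares into Adjan's identity for the bicyclic monoid
\cite{Adjan}. Their key step, and their main theorem, are the following.

\medskip\noindent\textbf{Theorem \ref{thm:diag}:}
\emph{If $X,Y\in\mT$ satisfy $x_{12}\odot x_{21}\le x_{11}\odot x_{22}$ and
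$y_{12}\odot y_{21}\le y_{11}\odot y_{22}$, then
$$XY^2X \ XY \ XY^2X = XY^2X \ YX \ XY^2X \ .$$}

\noindent\textbf{Theorem \ref{thm:main}:}
\emph{For all $A,B\in\mT$,
$$A^2B^4A^2 \ A^2B^2 \ A^2B^4A^2 = A^2B^4A^2 \ B^2A^2 \ A^2B^4A^2 \ .$$}

In \cite{IM} the key step is proved by expanding both sides by computer, into
hundreds of monomials, and then eliminating one at a time the monomials which
occur on only one side. Our observation is that these monomials can be located
without expanding anything. Over a commutative ring, the two sides differ by
exactly
$$(\det X\,\det Y)^2\,(XY-YX) \ .$$
Three one-line estimates then show that, tropically, each side dominates every
monomial of this expression. The argument uses no notion of rank, no
normalization of the matrices, and no separate treatment of entries equal to
$-\infty$.

The closest earlier simplification that we know is Izhakian's proof by paths
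for triangular matrices \cite[Theorem 4.2]{Iz}. We take from it the grouping
of each side into five factors $XY$ or $YX$, and the idea, used in our
off-diagonal estimate, of moving the step at which a path changes vertex.
For full matrix monoids of larger size, Shitov \cite{Sh} and Izhakian and
Merlet \cite{IzMer} obtained other, much longer, identities by separating
singular from nonsingular products; Shitov's proof takes Theorem
\ref{thm:main} as an input. The shortest identities for max-plus automata with
two states were determined by Daviaud and Johnson \cite{DJ}.

Carrying ring identities over to semirings is a known device, due to
Reutenauer and Straubing \cite{RS} and developed as the transfer principle in
\cite{AGG}; see also \cite[Section 3]{Sh}. Lemma \ref{lem:square} is from
\cite{IM}, and Formula \eqref{eq:XCX} is a classical fact about $2\times2$
matrices. All of these are proved below in the form we need.

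\section{Tropical Values and Matrices}

As usual, the product $\odot$ of elements of $\Trop$ is written by
juxtaposition. It preserves the order $\le$ in each argument.

\subsection{Tropical values of integer polynomials}

Assign an element of $\Trop$ to each of finitely many commuting
indeterminates, and evaluate monomials by the tropical product. For a
polynomial $f$ over $\Int$, the \textbf{tropical value} $\nu(f)$ is the largest
value of a monomial occurring in $f$ with nonzero coefficient. The coefficient
itself is ignored, and $\nu(0)=-\infty$.

\begin{lemma}\label{lem:nu}
Let $f$ and $g$ be polynomials over $\Int$.
\begin{enumerate}
\item $\nu(f\pm g)\le\nu(f)\oplus\nu(g)$ and $\nu(fg)\le\nu(f)\odot\nu(g)$.
\item If $f$ and $g$ have no negative coefficients, then equality holds for
$f+g$ and for $fg$.
\item If $\nu(f-g)\le\nu(f)$ and $\nu(f-g)\le\nu(g)$, then $\nu(f)=\nu(g)$.
\end{enumerate}
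\end{lemma}

\begin{proof}
A monomial of $f\pm g$ is a monomial of $f$ or of $g$, and a monomial of $fg$
is a product of one from each. Without negative coefficients nothing cancels,
so all such monomials occur. For (iii), apply (i) to $f=g+(f-g)$ and to
$g=f-(f-g)$.
\end{proof}

\subsection{Squares of tropical matrices}

Matrices in $\mT$ are multiplied by the rule
$(XY)_{ij}=x_{i1}y_{1j}\oplus x_{i2}y_{2j}$. We are interested in those whose
tropical determinant is attained on the diagonal, that is,
\begin{equation}\label{eq:diag}
x_{12}x_{21}\le x_{11}x_{22} \ .
\end{equation}

\begin{lemma}\label{lem:square}
Every square in $\mT$ satisfies \eqref{eq:diag}.
\end{lemma}

\begin{proof}
We have
$$\vMat{a}{b}{c}{d}^2=
\vMat{a^2\oplus bc}{b(a\oplus d)}{c(a\oplus d)}{d^2\oplus bc},$$
and $bc(a\oplus d)^2=a^2bc\oplus bcd^2\le(a^2\oplus bc)(d^2\oplus bc)$.
\end{proof}

\section{The Semigroup Identity on $\mT$}

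Denote the two sides of Adjan's identity by
$$u(X,Y)=XY^2X \ XY \ XY^2X,\qquad v(X,Y)=XY^2X \ YX \ XY^2X \ .$$

\subsection{Adjan's words over a commutative ring}

\begin{lemma}\label{lem:ring}
For $2\times2$ matrices $X,Y$ over a commutative ring,
$$u(X,Y)-v(X,Y)=(\det X\,\det Y)^2\,(XY-YX) \ .$$
\end{lemma}

\begin{proof}
Put $C=XY-YX$. Substituting $X^2=(\operatorname{tr}X)X-(\det X)I$ gives
\begin{equation}\label{eq:XCX}
XCX=X^2YX-XYX^2=(\det X)\,C \ ,
\end{equation}
and by symmetry $YCY=(\det Y)\,C$. Apply these rules to
$u-v=XYYX\,C\,XYYX$, working outward from the middle.
\end{proof}

\subsection{Adjan's words over the tropical semiring}

\begin{theorem}\label{thm:diag}
If $X,Y\in\mT$ both satisfy \eqref{eq:diag}, then $u(X,Y)=v(X,Y)$.
\end{theorem}

\begin{proof}
Let $\gX=(\xi_{ij})$ and $\gY=(\eta_{ij})$ be matrices of commuting
indeterminates over $\Int$, and define $\nu$ by $\xi_{ij}\mapsto x_{ij}$,
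$\eta_{ij}\mapsto y_{ij}$. By Lemma \ref{lem:nu}(ii), applying $\nu$ entrywise
to $u(\gX,\gY)$ and $v(\gX,\gY)$ gives the tropical products $u(X,Y)$ and
$v(X,Y)$. Let $W$ be either of these two tropical products, and let
$D=u(\gX,\gY)-v(\gX,\gY)$. By Lemma \ref{lem:nu}(iii), it suffices to show that
$\nu(D_{ij})\le W_{ij}$.

Put $\alpha=x_{11}y_{11}$, $\beta=x_{22}y_{22}$, and $C=\gX\gY-\gY\gX$. The
hypothesis says that $\nu(\det\gX)=x_{11}x_{22}$ and
$\nu(\det\gY)=y_{11}y_{22}$, so Lemmas \ref{lem:ring} and \ref{lem:nu}(i) give
$\nu(D_{ij})\le\alpha^2\beta^2\,\nu(C_{ij})$. Thus we need only check that
\begin{equation}\label{eq:goal}
W_{ij}\ \ge\ \alpha^2\beta^2\,\nu(C_{ij}) \ .
\end{equation}
Everything is symmetric in the indices $1$ and $2$, so we may take $i=1$.

Write $P=XY$ and $Q=YX$. Then $W=PQMPQ$ with $M\in\{P,Q\}$, and each of these
five factors has $(1,1)$-entry at least $\alpha$ and $(2,2)$-entry at least
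$\beta$.

\smallskip
\emph{The entry $(1,1)$.} Here $C_{11}=\xi_{12}\eta_{21}-\eta_{12}\xi_{21}$,
and \eqref{eq:goal} follows from
\begin{align*}
W_{11}&\ge P_{11}Q_{12}M_{22}P_{22}Q_{21}
 \ge \alpha\,(y_{11}x_{12})\,\beta^2\,(y_{21}x_{11})
 =\alpha^2\beta^2\,x_{12}y_{21} \ ,\\
W_{11}&\ge P_{12}Q_{22}M_{22}P_{21}Q_{11}
 \ge (x_{11}y_{12})\,\beta^2\,(x_{21}y_{11})\,\alpha
 =\alpha^2\beta^2\,y_{12}x_{21} \ .
\end{align*}

\emph{The entry $(1,2)$.} Here $\nu(C_{12})\le P_{12}\oplus Q_{12}$. Take the
terms of $W_{12}$ in which the index changes just once, in the first, fourth,
second, or fifth factor. They give
$$W_{12}\ \ge\ (\beta^4\oplus\alpha^3\beta)\,P_{12}\ \oplus\
(\alpha\beta^3\oplus\alpha^4)\,Q_{12}
\ \ge\ \alpha^2\beta^2\,(P_{12}\oplus Q_{12}) \ ,$$
where in each bracket we use the first term if $\alpha\le\beta$, and the second
otherwise.
\end{proof}

\begin{theorem}\label{thm:main}
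For all $A,B\in\mT$,
$$A^2B^4A^2 \ A^2B^2 \ A^2B^4A^2 = A^2B^4A^2 \ B^2A^2 \ A^2B^4A^2 \ .$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:square}, Theorem \ref{thm:diag} applies to $X=A^2$ and
$Y=B^2$.
\end{proof}

\section{Triangular Matrices and the Bicyclic Monoid}

\subsection{Adjan's identity}

The other instances of Adjan's identity proved in \cite{IM} are also covered by
Theorem \ref{thm:diag}.

\begin{corollary}
The identity $u=v$ holds for the upper triangular matrices in $\mT$, for the
lower triangular ones, and in the bicyclic monoid
$\langle a,b\mid ab=1\rangle$.
\end{corollary}

\begin{proof}
A triangular matrix satisfies \eqref{eq:diag}, the left side being $-\infty$.
The bicyclic monoid consists of the distinct elements $b^ia^j$ with $i,j\ge0$.
Following \cite{IM}, and using ordinary arithmetic in the entries, send
$$b^ia^j\ \longmapsto\ \vMat{i-j}{i+j}{-\infty}{j-i}.$$
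This map is injective. The product of the images of $b^ia^j$ and $b^ha^k$ has
diagonal entries $\pm(i-j+h-k)$ and upper right entry $i+k+|h-j|$, so it is the
image of $b^ia^jb^ha^k$.
\end{proof}

In fact, the bicyclic monoid and the upper triangular matrices in $\mT$ have
exactly the same identities, by a theorem of Daviaud, Johnson and Kambites
\cite{DJK}.

\subsection{Remarks and Open Problems}

Condition \eqref{eq:diag} cannot be dropped from Theorem \ref{thm:diag}. For
invertible $X$ and $Y$ the equality $u=v$ reduces to $XY=YX$, which fails for
$$X=\vMat{-\infty}{0}{0}{-\infty},\qquad Y=\vMat{0}{-\infty}{-\infty}{1}.$$

Lemma \ref{lem:ring} also accounts for the computer output in \cite{IM}. In the
notation of the appendix there, the exceptional monomials of the $(1,1)$-entry
all come from $(c-ab)^2(z-xy)^2(ay-bx)$, and those of the $(1,2)$-entry from
$(c-ab)^2(z-xy)^2(x+az-a-cx)$.

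Formula \eqref{eq:XCX} is special to size two. It would be interesting to know
whether the Cayley--Hamilton theorem can be used in a similar way for $n\ge3$,
to obtain identities for $M_n(\Trop)$ shorter than those of \cite{IzMer,Sh}.

\end{document}
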